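\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Solvability of symmetric word equations]{A Short Proof That Symmetric
Word Equations Are Solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(A,B)$ be a palindromic product of positive real powers of $A$ and
real powers of $B$. Hillar and Johnson showed that $S(A,B)=P$ has a
positive definite solution $A$ whenever $B$ and $P$ are positive
definite. We prove this with one application of Brouwer's theorem to the
map $X\mapsto X-S(X,B)+(\tr S(X,B))P$. No regularization, passage to a
limit, or degree theory is needed. The same argument treats real
solutions, semidefinite $P$, and completely invertible coefficients. We
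also show that invertibility of the coefficients is not enough, a point
that Hillar and Johnson left open.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it symmetric word} in the letters $A$ and $B$ we mean a product
\[
S(A,B)=A^{p_1}B^{q_1}A^{p_2}\cdots A^{p_k}B^{q_k}A^{p_{k+1}},\qquad k\ge 0,
\]
with real exponents, that reads the same in both directions:
$p_i=p_{k+2-i}$ and $q_i=q_{k+1-i}$. The word is $A$-{\it positive} if
every $p_i>0$. For the letters we substitute complex Hermitian
$n$-by-$n$ matrices that are positive definite (PD) or, in the case of
$A$, positive semidefinite (PSD). Powers are defined by the spectral
theorem and are again PD or PSD.

\begin{definition}
A {\it symmetric word equation} has the form $S(A,B)=P$, with $S$ an
$A$-positive symmetric word. It is {\it solvable} if, for all $n$ and all
$n$-by-$n$ PD matrices $B$ and $P$, some PD matrix $A$ satisfies it.
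\end{definition}

Allowing outer factors $B^s$ would add nothing, since they can be removed
by replacing $P$ with $B^{-s}PB^{-s}$.

These equations were introduced by Hillar and Johnson \cite{HJ} in
connection with a conjecture on the traces of words, which has recently
been settled by Garbe and Wei \cite{GW}. The main theorem of \cite{HJ} is
that all of them are solvable. The proof there applies Brouwer's theorem
to a sequence of maps built from the matrix geometric mean and the
perturbations $X+I/j$. It then extracts a limit of the fixed points and,
by comparing the rates at which their eigenvalues could tend to zero,
shows that this limit is nonsingular. Armstrong and Hillar \cite{AH} gave
a second proof, for real matrices and integer exponents. They bound the
solutions a priori and use a homotopy to show that the Brouwer degree of
the equation is $1$, which is more than existence. For integer exponents
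and degree at most five in $A$, Lawson and Lim \cite{LL} obtained both
existence and uniqueness from the geometry of the PD cone.

Our proof rests on a simple inequality. After a normalization, $X-S(X,B)$
is PSD for every PSD matrix $X$ of trace one. If we restore the lost trace
by adding a multiple of $P$, we get a continuous self-map of the set of
such matrices, and at a fixed point $S(X,B)$ is a multiple of $P$. Nothing
is inverted, so singular $X$ need not be avoided. It only remains to see
that the multiple is not zero.

That last step (Lemma \ref{nonzero}) is not new. It is a weak form of the
rank computation in \cite[Section 5]{HJ} and of \cite[Lemma 6.1]{AH}, and
we include its short proof. Rescaling the exponents and the matrices is
also done in those papers. Restoring lost mass according to a fixed
distribution is a familiar device, used for instance to complete a
substochastic matrix to a stochastic one. What appears to be new is its
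use for word equations. The only nonelementary result we quote is
Brouwer's theorem.

\section{Symmetric words in a semidefinite letter}

Fix an $A$-positive symmetric word and a PD matrix $B$. Put $C_i=B^{q_i}$,
and for PSD $X$ write
\begin{equation}\label{word}
S(X)=X^{p_1}C_1X^{p_2}\cdots X^{p_k}C_kX^{p_{k+1}},\qquad
d=p_1+\cdots+p_{k+1}.
\end{equation}
The map $S$ is continuous on the PSD matrices, because $X\mapsto X^p$ is
continuous there for $p>0$. It is also homogeneous: $S(cX)=c^dS(X)$ for
$c>0$. Finally, $S(X)$ is PSD. Indeed, by symmetry $S(X)=Z^*YZ$, in which
$Y$ is the middle factor of \eqref{word}, a PSD matrix, and $Z$ is the
product of the factors to its right.

The result to be proved is \cite[Theorem 2.2]{HJ}.

\begin{theorem}[Hillar and Johnson]\label{main}
For every $A$-positive symmetric word $S(A,B)$ and all $n$-by-$n$ PD
matrices $B$ and $P$, there is a PD matrix $A$ with $S(A,B)=P$.
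\end{theorem}

The solution need not be unique \cite[Theorem 1.4]{AH}.

\section{Fixed points and a nonvanishing lemma}

We use Brouwer's theorem in its usual form (see, e.g., \cite{Z}).

\begin{theorem}[Brouwer]
A continuous map from a nonempty compact convex subset of a finite
dimensional real vector space into itself has a fixed point.
\end{theorem}

We also need one fact about the product \eqref{word}.

\begin{lemma}\label{nonzero}
If $X$ is PSD and $X\ne0$, then $S(X)\ne0$.
\end{lemma}

\begin{proof}
Let $V\neq\{0\}$ be the range of $X$. Every positive power of $X$ has
range $V$ and kernel $V^\perp$. If $0\ne v\in V$, then $v^*C_iv\ne0$, so
$C_iv\notin V^\perp$, and hence $X^{p_i}C_iv$ is again a nonzero vector of
$V$. Start with a nonzero vector $X^{p_{k+1}}u\in V$ and apply this for
$i=k,\ldots,1$ to obtain $S(X)u\ne0$.
\end{proof}

\section{One fixed point solves the equation}

Below, $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm
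of a matrix.

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that
\begin{equation}\label{goal}
S(X)=tP\quad\text{for some PSD matrix $X$ and some $t>0$}.
\end{equation}
For then $A=t^{-1/d}X$ satisfies $S(A)=P$, and $A$ is PD because
$A^{p_1}$ is a factor of the invertible matrix $P$.

The truth of \eqref{goal} is unchanged if we divide $P$ by its trace and
each $C_i$ by its norm. It is also unchanged if we multiply all the $p_i$
by the same $r>0$, since this replaces $S(X)$ with $S(X^r)$. These
operations preserve the symmetry of \eqref{word}, so we may assume that
\[
\tr P=1,\qquad \|C_i\|=1,\qquad p_i>1\qquad\text{for all $i$}.
\]

Let $M$ be the compact convex set of PSD matrices of trace $1$, and for
$X\in M$ define
\[
f(X)=X-S(X)+\bigl(\tr S(X)\bigr)P.
\]
We check that $f(X)\in M$. Its trace is $1$. Write $S(X)=X^{1/2}RX^{1/2}$,
in which $R$ is a product of the $C_i$ and positive powers of $X$. Since
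$\|X\|\le1$, we have $\|R\|\le1$, and so for every vector $v$,
\[
v^*S(X)v\le\|X^{1/2}v\|^2=v^*Xv.
\]
Thus $X-S(X)$ is PSD, and therefore so is $f(X)$.

As $f$ is continuous, Brouwer's theorem gives an $X\in M$ with $f(X)=X$,
that is,
\[
S(X)=\bigl(\tr S(X)\bigr)P.
\]
By Lemma \ref{nonzero}, the PSD matrix $S(X)$ is nonzero, so its trace is
positive. This is \eqref{goal}.
\end{proof}

\section{More general coefficients}

Following \cite[Section 7]{HJ}, call an $n$-by-$n$ matrix $C$ {\it
completely invertible} if $v^*Cv\ne0$ for all nonzero $v\in\mathbb C^n$.
The proof just given also yields the generalization
\cite[Theorem 7.1]{HJ}, the existence of real solutions noted in
\cite[Section 5]{HJ}, and the extension to singular $P$ found in
\cite[Theorem 6.2]{AH}. We state these together.

\begin{theorem}\label{general}
In \eqref{word}, let $p_i=p_{k+2-i}>0$, and let $C_1,\ldots,C_k$ be
completely invertible matrices with $C_{k+1-i}=C_i^*$. If $k$ is odd,
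suppose that the middle one is PD. Then for every PSD matrix $P$ there is
a PSD matrix $A$ with $S(A)=P$. If $P$ is PD, so is $A$. If $P$ and the
$C_i$ are real, $A$ may be taken to be real.
\end{theorem}

\begin{proof}
For $P=0$ take $A=0$. Otherwise, Sections 2--4 apply as written. The
hypotheses give $S(X)=Z^*YZ$ with $Y$ PSD, Lemma \ref{nonzero} uses only
that $v^*C_iv\ne0$ for $v\neq0$, and the invertibility of $P$ was used only
to deduce that of $A$. For real data, let $M$ consist of the real PSD
matrices of trace $1$.
\end{proof}

Hillar and Johnson left open whether ordinary invertibility of the $C_i$
would suffice for PD $P$. An unsolvable equation with invertible
coefficients is given in \cite[Example 2.6]{AH}, but its right hand side
is singular. The next result shows that invertibility does not suffice for
PD $P$ either.

\begin{theorem}
Let $C$ be an invertible Hermitian $n$-by-$n$ matrix. The equation
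$ACA^2CA=P$ has a PD solution $A$ for every PD matrix $P$ if and only if
$C$ is completely invertible.
\end{theorem}

\begin{proof}
Sufficiency is a case of Theorem \ref{general}. Conversely, let $u$ be a
unit vector with $u^*Cu=0$. Choose $\rho>1$ with
$\rho\,|\det C|>\|C\|^n$, and put $P=I+(\rho^2-1)uu^*$. Suppose that $A$
is a PD solution. The Hermitian matrix $N=ACA$ satisfies $N^2=P$, so it
commutes with $P$ and preserves the eigenspaces $\mathbb Cu$ and $u^\perp$
of $P$. Hence $N=\pm\rho\,uu^*+N_0$ with $\|N_0\|\le1$, and
\[
\tr(NC)=\tr(N_0C)\le n\|C\|.
\]
On the other hand, $NC$ is similar to the PD matrix $(A^{1/2}CA^{1/2})^2$,
so its eigenvalues are positive. The arithmetic-geometric mean inequality
now gives
\[
\rho\,|\det C|=\det(NC)\le\bigl(\tr(NC)/n\bigr)^n\le\|C\|^n,
\]
contrary to the choice of $\rho$.
\end{proof}

For example, $ACA^2CA=P$ has no PD solution when
\[
C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
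P=\begin{pmatrix}4&0\\0&1\end{pmatrix}.
\]

\end{document}
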